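\documentclass[pra,aps,onecolumn,notitlepage]{revtex4-2}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\diag}{\operatorname{diag}}
\begin{document}

\title{When is the essence of a quantum game captured by a finite classical game?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
van Enk and Pike argued that a quantized game can be replaced by a classical game with a larger payoff table. Jabir, Vyas and Benjamin proposed the quantum Hawk-Dove game as a counterexample, but compared it only with the original $2\times2$ game. We compare it with all finite two-player games. We first determine the Nash equilibrium payoffs of every maximally entangled $2\times2$ game with unrestricted unitary strategies: they are those of one $4\times4$ table, together with explicit arcs of hyperbolas. For the Hawk-Dove game with resource $v$, injury cost $i$ and display cost $d<i/2$, some finite classical game has the same equilibrium payoffs if and only if $i\le 2(v+d)$. Above this threshold, and at every nonzero entanglement, we give an explicit equilibrium whose payoff is missed by any fixed finite table for almost all $(v,i,d)$. With arbitrarily little private information, we obtain an equilibrium that no finite classical game reproduces even with unlimited classical correlation. With $N$ classical moves the payoff error is $\Omega(N^{-2})$.
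\end{abstract}
\maketitle

\section{Introduction}
Game theory has often advanced by enlarging what the players may do. Private randomization gave Nash's existence theorem~\cite{nash}, and shared signals gave Aumann's correlated equilibrium~\cite{aumann}. Eisert, Wilkens and Lewenstein (EWL) let the players act on entangled qubits~\cite{ewl}. van Enk and Pike~\cite{vep} objected that this last step produces nothing quantum. One extra row and column in the table of the Prisoner's dilemma reproduce the EWL solution, and they held that the same conclusion applies to any game quantized in this way. Jabir, Vyas and Benjamin~\cite{jvb} contested this with a random strategy in the quantum Hawk-Dove game. Groisman~\cite{groisman}, commenting on an earlier version of that work, answered that its enlarged table is again a classical game. To meet this answer one has to exclude all finite tables at once. That is the aim of this work.

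Section II recalls the protocol and the criterion of van Enk and Pike, and discusses earlier work. Section III solves the maximally entangled game (Theorem~\ref{t1}) and decides when a finite classical game has the same equilibrium payoffs (Theorem~\ref{t2}). It then treats a single equilibrium at arbitrary entanglement (Theorem~\ref{t3}) and classical games with correlation (Theorem~\ref{t4}). Section IV discusses the scope of the results. The Appendix deals with the Prisoner's dilemma and with the numerical example of Ref.~\cite{jvb}.

\section{Quantum Games}
\subsection{The protocol and Nash equilibrium}
A $2\times2$ game has outcomes $st\in\{0,1\}^2$, where $s$ is Alice's action and $t$ is Bob's. We write $\bar s=1-s$. The payoffs have unique expansions
\begin{equation}\label{coef}
u_A(st)=\bar u_A+a_1(-1)^t+a_2(-1)^s+a_3(-1)^{s+t},\qquad
u_B(st)=\bar u_B+b_1(-1)^t+b_2(-1)^s+b_3(-1)^{s+t}.
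\end{equation}
The entangling gate, the same as in Ref.~\cite{jvb}, is
\begin{equation}
\hat J|st\rangle=\cos\tfrac\gamma2\,|st\rangle-\ii(-1)^{s+t}\sin\tfrac\gamma2\,|\bar s\bar t\rangle,\qquad 0\le\gamma\le\tfrac\pi2 .
\end{equation}
The players choose $U_A,U_B\in SU(2)$. The outcome is found by measuring $\hat J^\dagger(U_A\otimes U_B)\hat J|00\rangle$ in the computational basis. We allow all of $SU(2)$, since equilibria of restricted strategy sets need not survive~\cite{bh}. A random strategy is a probability measure on $SU(2)$. A Nash equilibrium is a pair of independent random strategies, each a best reply to the other.

\subsection{The criterion of van Enk and Pike}
A \emph{finite classical game} is a two-player game with finitely many moves and arbitrary real payoffs. An \emph{extension} is a finite table whose cells are lotteries over the four original outcomes. It becomes a finite classical game once payoffs are assigned to these outcomes. The table of Ref.~\cite{vep} is a $3\times3$ extension with one outcome in each cell.

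Two trivial simulations must be set aside. With infinitely many moves, the players can announce their unitaries to a referee who calculates the result~\cite{ewl,vep}. Also, one equilibrium of one known game is reproduced by a single cell containing its outcome distribution. This leaves three meaningful forms of the assertion:
\begin{enumerate}
\item[(C1)] Some finite classical game has the same set of equilibrium payoffs as the quantum game.
\item[(C2)] Some extension, not tuned to the numerical payoffs, has a given quantum equilibrium payoff among its own.
\item[(C3)] When payoffs are private, some finite classical game with a correlating device reproduces a given quantum equilibrium.
\end{enumerate}

\subsection{Motivation}
The example of Ref.~\cite{jvb} does not decide these questions. Its random strategy pays $16.25$ to each player but is not an equilibrium. The same payoff arises classically when each player independently chooses Hawk with probability $1/4$.

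The closest work on solving the quantum game is Landsburg's~\cite{landsburg}. At maximal entanglement he represented strategies by quaternions and showed that equilibria have supports of a few geometric types. We use his representation. Equal mixtures of two unitaries, which realize our arcs, are among his types. What we add is the exact payoff set, with no genericity assumption, and its comparison with all finite games. The equilibria of the usual Prisoner's dilemma were worked out in Refs.~\cite{ew,survey,bk}, and mixtures of Pauli strategies were studied in Ref.~\cite{szopa}. For general $\gamma$, Ref.~\cite{fu} proves that mixed equilibria exist.

It is known that a quantum equilibrium need not be a correlated equilibrium of the \emph{original} game~\cite{bleiler}, and a conceptual reply to van Enk and Pike is given in Ref.~\cite{frack}. In Bayesian games, quantum advice can outperform classical advice~\cite{dl,bl}, even when it is separable~\cite{wsw}. Such comparisons keep the moves fixed. With finitely many types, they do not survive an extension in which players report their types to the referee. The closest result to our Theorem~\ref{t4} is by Rubinstein and Zhou~\cite{rz}. They designed an auction that uses one qubit and two bits and has no finite classical implementation, because the buyer's utility is not piecewise linear. That argument does not cover unlimited correlation, since an average of piecewise linear functions can be curved. We use a different obstruction, and find it in the unmodified EWL protocol.

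\section{Quantum Hawk-Dove Game}
Let action $0$ be Dove and action $1$ be Hawk. The payoffs, with Alice choosing the row, are
\begin{equation}
\begin{array}{|c|c|c|}\hline
 & H & D\\\hline
H & \left(\frac{v-i}2,\frac{v-i}2\right) & (v,0)\\\hline
D & (0,v) & \left(\frac v2-d,\frac v2-d\right)\\\hline
\end{array}
\end{equation}
with $v>0$ and $0<d<i/2$. Put $\Delta=i/2-d$ and $\Sigma=i/2+d$. Then
\begin{equation}\label{hd}
\bar u_A=\bar u_B=\bar u=\frac v2-\frac\Sigma4,\qquad
a=\tfrac14(\Delta+v,\ \Delta-v,\ -\Sigma),\qquad
b=\tfrac14(\Delta-v,\ \Delta+v,\ -\Sigma).
\end{equation}
We use $\theta=(v,\Delta,\Sigma)$ as parameters. The condition $i>2(v+d)$ defines the open region
\[
\mathcal R=\{\theta:\ 0<v<\Delta<\Sigma\}.
\]
The next three subsections apply to every $2\times2$ game.

\subsection{Pure strategies}
Let $(\alpha_0,\alpha_1)$ and $(\beta_0,\beta_1)$ be the first columns of $U_A$ and $U_B$, and put $\zeta_{st}=\alpha_s\beta_t$. Before $\hat J^\dagger$ is applied, the coefficient of $|st\rangle$ is $\cos\frac\gamma2\,\zeta_{st}-\ii(-1)^{s+t}\sin\frac\gamma2\,\zeta^*_{\bar s\bar t}$. The final amplitude is therefore
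\begin{equation}\label{amp}
\re\zeta_{st}+\ii\cos\gamma\,\im\zeta_{st}-(-1)^{s+t}\sin\gamma\,\im\zeta_{\bar s\bar t}.
\end{equation}
Now take $\gamma=\pi/2$. Define unit quaternions $p,q$ by
\[
\alpha_0=p_0-\ii p_3,\quad \alpha_1=p_1+\ii p_2,\qquad \beta_0=q_0-\ii q_3,\quad \beta_1=q_2+\ii q_1 .
\]
By Eq.~(\ref{amp}), the amplitudes of $00,10,01,11$ are the four components of $pq$, as in Ref.~\cite{landsburg}. The moves $D=I$, $H=\ii\sigma_y$, $Q=\ii\sigma_z$ and $Q'=\ii\sigma_x$ give the following extension, which we call the \emph{Pauli table}:
\begin{equation}
\begin{array}{|c|cccc|}\hline
 & D & H & Q & Q'\\\hline
D & DD & DH & HH & HD\\
H & HD & HH & DH & DD\\
Q & HH & HD & DD & DH\\
Q' & DH & DD & HD & HH\\\hline
\end{array}
\end{equation}

\subsection{Random strategies at maximal entanglement}
Let $R(p)\in SO(3)$ be the rotation defined by $p$. Its diagonal entries are $R(p)_{jj}=2(p_0^2+p_j^2)-1$. Hence the diagonal entries of $R(pq)=R(p)R(q)$ are the expectations of $(-1)^t$, $(-1)^s$ and $(-1)^{s+t}$. Random strategies thus matter only through
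\[
X=\E\,R(p),\qquad Y=\E\,R(q)^T,
\]
which range over the convex hull $\mathcal K$ of $SO(3)$. Put $A=\diag(a)$, $B=\diag(b)$ and $\langle X,G\rangle=\operatorname{Tr}X^TG$. The expected payoffs are
\begin{equation}
\$_A=\bar u_A+\lambda_A,\quad \$_B=\bar u_B+\lambda_B,\qquad
\lambda_A=\langle X,AY\rangle,\quad \lambda_B=\langle Y,BX\rangle .
\end{equation}
The Pauli moves are the four diagonal rotations. Their diagonals are the vectors $\epsilon\in\{\pm1\}^3$ with $\epsilon_1\epsilon_2\epsilon_3=1$, the vertices of a tetrahedron $\mathcal T$. The diagonal of $R(p)$ is the average of these vertices with weights $p_0^2,\dots,p_3^2$. So the diagonal part of any element of $\mathcal K$ is a mixed strategy of the Pauli table.

Let $\mathcal E_Q$ and $\mathcal E_P$ be the sets of Nash equilibrium payoffs of the maximally entangled game and of the Pauli table. For each $\mu>0$ such that $K_\mu=\{j:a_jb_j=\mu\}$ is nonempty, define
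\begin{equation}
\Gamma_\mu=\Big\{\Big(\bar u_A+\lambda,\ \bar u_B+\frac\mu\lambda\Big):\ \min_{j\in K_\mu}|a_j|\le\lambda\le\max_{j\in K_\mu}|a_j|\Big\}.
\end{equation}

\begin{theorem}\label{t1}
For every $2\times2$ game, $\mathcal E_Q=\mathcal E_P\cup\bigcup_\mu\Gamma_\mu$.
\end{theorem}

We need two lemmas. The first is the standard maximization of a linear function over rotations.

\begin{lemma}\label{l1}
Let $X$ maximize $\langle X,G\rangle$ over $\mathcal K$, with value $\lambda$. One of the following holds.
\begin{enumerate}
\item[(i)] $X$ is a rotation.
\item[(ii)] $GG^T$ is a multiple of $I$.
\item[(iii)] There are unit vectors $n,x$ with $Xn=x$ and $Gn=\lambda x$. On $n^\perp$, the maps $X$ and $G$ are $m$ and $g$ times isometries onto $x^\perp$, where $0\le m<1$ and $0\le g<\lambda$.
\end{enumerate}
If $\det G>0$, then (i) holds. For all unit $x,n$, the matrix $xn^T$ lies in $\mathcal K$ and is a maximizer for $G=xn^T$.
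\end{lemma}
\begin{proof}
Multiplying on both sides by rotations, assume $G=\diag(g_1,g_2,g_3)$ with $g_1\ge g_2\ge|g_3|$. Then
\[
\langle R(p),G\rangle=(g_1+g_2+g_3)p_0^2+(g_1-g_2-g_3)p_1^2+(g_2-g_1-g_3)p_2^2+(g_3-g_1-g_2)p_3^2,
\]
with coefficients in nonincreasing order. If $g_2+g_3>0$, as happens when $\det G>0$, the only maximizer is $I$. If $g_1=g_2=-g_3$, we have (ii). If $g_1>g_2=-g_3$, then $\lambda=g_1$ and the maximizers are the averages of rotations about the first axis. This gives (i) or (iii). The average of two such rotations differing by $\pi$ is $e_1e_1^T$, which gives the last claim.
\end{proof}

In case (iii) we also have $X^Tx=n$ and $G^Tx=\lambda n$. Moreover, $\pm n$ are the only unit vectors at which $X$ or $G$ attains its norm.

\begin{lemma}\label{l2}
$\mathcal E_P\subseteq\mathcal E_Q$. If $(X,Y)$ is an equilibrium and $XX^T$ or $YY^T$ is diagonal, then its payoff lies in $\mathcal E_P$.
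\end{lemma}
\begin{proof}
Against a diagonal strategy only the diagonal part of a reply matters. This proves the inclusion.

Suppose $YY^T$ is diagonal. The rows of $Y$ are orthogonal, so $YO$ is diagonal for some rotation $O$. Replacing $(X,Y)$ by $(XO,YO)$ preserves equilibrium and payoffs, so assume $Y$ is diagonal. For each diagonal rotation $E$, the pair $(EXE,EYE)=(EXE,Y)$ is an equilibrium with the same payoffs. For fixed $Y$ the equilibrium conditions are linear inequalities in $X$. We may therefore average over the four $E$, which replaces $X$ by its diagonal part.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t1}]
Let $y$ be a unit vector supported on $K_\mu$, and put $\lambda=|Ay|$ and $x=Ay/\lambda$. For a unit vector $n$, take $X=xn^T$ and $Y=yn^T$. Then $AY=\lambda X$ and $BX=(\mu/\lambda)Y$, so $(X,Y)$ is an equilibrium by Lemma~\ref{l1}. As $y$ varies, its payoff covers $\Gamma_\mu$. With Lemma~\ref{l2} this gives one inclusion.

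For the converse, let $(X,Y)$ be an equilibrium. By Lemma~\ref{l2} we may assume that neither $XX^T$ nor $YY^T$ is diagonal. This excludes case (i) for both players. It also excludes case (ii) with $G\ne0$: if $AYY^TA$ is a nonzero multiple of $I$, then $YY^T$ is diagonal, and likewise for Bob.

\emph{Step 1: $AY=0$ or $BX=0$.} If both vanish, the payoff is that of the Pauli equilibrium $X=Y=0$. Suppose $AY=0$ and $BX\neq0$, the other case being symmetric. Bob is in case (iii), with vectors $n',y$. Then $Ay=AYn'=0$ and $0<\lambda_B=y^TBXn'\le|By|$. So some $j$ has $a_j=0$ and $|b_j|\ge\lambda_B$. The pair $\big((\lambda_B/b_j)e_je_j^T,\ e_je_j^T\big)$ is a Pauli equilibrium with the same payoff.

From now on both players are in case (iii). Denote the data by $(n,x,m_A,g)$ for $(X,AY)$, and by $(n',y,m_B,g')$ for $(Y,BX)$.

\emph{Step 2: $n'=\pm n$.} Choose signs so that $n'=n$. Then $Ay=\lambda_Ax$ and $Bx=\lambda_By$. Hence $y$ is supported on $K_\mu$ with $\mu=\lambda_A\lambda_B$, and $\lambda_A=|Ay|$. The payoff lies in $\Gamma_\mu$.

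\emph{Step 3: $n'\ne\pm n$, reduction to two dimensions.} If $m_B=0$, then $AY=(Ay)n'^T$, which forces $n'=\pm n$. So $m_B>0$, and similarly $m_A>0$. Thus $X$ and $Y$ are invertible. Computing $(AY)(AY)^T$ in two ways gives
\begin{equation}\label{gram}
m_B^2A^2+(1-m_B^2)(Ay)(Ay)^T=g^2I+(\lambda_A^2-g^2)xx^T .
\end{equation}
The matrix $XX^T=m_A^2I+(1-m_A^2)xx^T$ is not diagonal, so $x$ has at least two nonzero entries. The off-diagonal entries of Eq.~(\ref{gram}) then show that $Ay$ and $x$ have the same support. Likewise $Bx$ and $y$ have the same support. Hence $x$ and $y$ have a common support $K$, on which all $a_j$ and $b_j$ are nonzero.

Suppose $|K|=3$. A symmetric $3\times3$ matrix of rank one is determined by its off-diagonal entries when these are nonzero. The rank-one terms in Eq.~(\ref{gram}) are therefore equal, and $A^2$ is a multiple of $I$. Then $AY$ and $Y$ attain their norms at the same vectors, contradicting $n'\neq\pm n$. So $|K|=2$, and we label its elements $1,2$.

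Let $X_2,Y_2$ consist of the rows of $X,Y$ in $K$, and restrict $A,B,x,y$ to $K$. The row space of $X_2$ contains $n=X^Tx$ and $n'=X^TBy/\lambda_B$. The same holds for $Y_2$. Both row spaces are thus the plane spanned by $n$ and $n'$. In an orthonormal basis of this plane, $X_2$ and $Y_2$ are invertible $2\times2$ matrices of norm one. As before, $n'\ne\pm n$ implies
\begin{equation}\label{neq}
a_1^2\ne a_2^2 .
\end{equation}

\emph{Step 4: the two-dimensional problem.} Put $C=X_2Y_2^T$ and $L=X_2Y_2^{-1}$. In the orthonormal bases beginning with $n$ and with $x$, both $X_2$ and $AY_2$ are diagonal. Their first entries are $1$ and $\lambda_A$, and their second entries are strictly smaller in modulus. It follows that:
\begin{itemize}
\item $CA=X_2(AY_2)^T$ is symmetric, with distinct eigenvalues and eigenvector $x$. Since $x_1x_2\neq0$, it is not diagonal.
\item $LA^{-1}=X_2(AY_2)^{-1}$ is symmetric and sends $x$ to $x/\lambda_A$.
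\end{itemize}
The same argument for Bob shows that $C^TB$ and $BL$ are symmetric, and that $BLy=\lambda_By$.

The relations $C_{12}a_2=C_{21}a_1\ne0$ and $C_{21}b_2=C_{12}b_1$ give $a_1b_1=a_2b_2$. We also have $a_1L_{12}=a_2L_{21}$ and $b_1L_{12}=b_2L_{21}$. If $L$ were not diagonal, these would give $a_1/b_1=a_2/b_2$, and so $a_1^2=a_2^2$, contrary to Eq.~(\ref{neq}). Hence $LA^{-1}$ and $BL$ are diagonal. Each has an eigenvector with no zero entry, so $LA^{-1}=I/\lambda_A$ and $BL=\lambda_BI$. Therefore
\[
a_1b_1=a_2b_2=\lambda_A\lambda_B,\qquad AY_2=\lambda_AX_2 .
\]
Taking norms in the second equation puts $\lambda_A$ between $|a_1|$ and $|a_2|$. The payoff lies in $\Gamma_{\lambda_A\lambda_B}$.
\end{proof}

These equilibria also resist deviations by arbitrary quantum channels. Any Kraus operator can be written as $c_1U_1+\ii c_2U_2$, with $c_1,c_2$ real and $U_1,U_2\in SU(2)$. The amplitudes (\ref{amp}) are real at $\gamma=\pi/2$, so the two terms do not interfere. The numbers $c_1^2+c_2^2$ sum to one over the Kraus operators. Against a unitary opponent, a channel therefore acts as a random strategy.

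\subsection{Which quantum games have a classical equivalent?}
\begin{theorem}\label{t2}
Consider the condition
\begin{equation}\label{cond}
a_jb_j=a_kb_k>0\quad\text{and}\quad|a_j|\ne|a_k|\qquad\text{for some }j,k .
\end{equation}
If it fails, then $\mathcal E_Q=\mathcal E_P$. If it holds, then $\mathcal E_Q$ is neither the set of Nash equilibrium payoffs nor the set of correlated equilibrium payoffs of any finite classical game. For the Hawk-Dove game it holds exactly when $i>2(v+d)$.
\end{theorem}
\begin{proof}
If (\ref{cond}) fails, each $\Gamma_\mu$ is a point. It is attained by the diagonal equilibrium with $y=n=e_j$, $j\in K_\mu$, so it lies in $\mathcal E_P$.

Suppose (\ref{cond}) holds. We use the fact that the Nash payoffs of a finite two-player game form a finite union of rectangles with sides parallel to the axes~\cite{lsv}. To recall why, fix sets $M_A,M_B$ of moves. Consider the profiles supported on them in which all these moves are best replies. They form a product of two polytopes, on which each player's payoff depends only on the other's strategy.

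We claim that each rectangle of the Pauli table is a segment or a point. Write the strategies as $x,y\in\mathcal T$, and note that distinct vertices have inner product $-1$. Up to exchanging the players, there are four cases.
\begin{itemize}
\item $|M_A|=1$. Then $x$ is fixed, and so is $\lambda_B$.
\item $|M_A|=4$. Then $Ay=0$ and $\lambda_A=0$.
\item $|M_A|=3$ and $|M_B|\le3$. Then $Ay=-\lambda_A\epsilon$, where $\epsilon\notin M_A$. If $A$ is singular, $\lambda_A=0$. Otherwise $y=-\lambda_AA^{-1}\epsilon$, and the equation $\epsilon'\cdot y=-1$ for a vertex $\epsilon'\notin M_B$ fixes $\lambda_A$.
\item $|M_A|=|M_B|=2$. On the two edges some coordinates $x_j$ and $y_k$ are fixed at $\pm1$, and $\lambda_A=a_jx_jy_j$. If $j=k$, this is constant. Otherwise let $l$ be the third index. Alice's indifference reads $a_ky_k=\pm a_ly_l$, with a fixed sign. By (\ref{cond}), $a_k$ and $a_l$ are not both zero. This fixes $y_l$, hence $y$ and $\lambda_A$.
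\end{itemize}
By Theorem~\ref{t1}, $\mathcal E_Q$ thus has empty interior and contains a nondegenerate arc of a hyperbola. If it were a finite union of rectangles, these would be points or horizontal or vertical segments. Each meets the arc at most once, which is a contradiction. A set of correlated equilibrium payoffs is convex, and a convex set containing the arc has interior points.

Finally, Eq.~(\ref{hd}) gives $a_1b_1=a_2b_2=(\Delta^2-v^2)/16<a_3b_3$ and $|a_1|\ne|a_2|$. So (\ref{cond}) is equivalent to $\Delta>v$.
\end{proof}

This decides (C1) at maximal entanglement. For example, keep the values $v=50$ and $d=10$ of Ref.~\cite{jvb}. The threshold is $i=120$. At $i=200$ the equilibrium payoffs include the whole arc
\begin{equation}
(\$_A+2.5)(\$_B+2.5)=350,\qquad 7.5\le\$_A\le32.5 .
\end{equation}

\subsection{A random strategy at every nonzero entanglement}
We turn to (C2). Put $\kappa=\sin^2\gamma$, and for $\theta\in\mathcal R$ put $S=\sqrt{\Delta^2-v^2}$.

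\begin{theorem}\label{t3}
Let $0<\gamma\le\pi/2$.
\begin{enumerate}
\item[(a)] For every $\theta\in\mathcal R$, the quantum Hawk-Dove game has a symmetric Nash equilibrium, mixing two unitaries, that pays each player
\begin{equation}\label{star}
\$^*=\frac v2-\frac{\Sigma-S}2+\frac{(\Sigma-S)^2}{4(\Sigma-\kappa S)} .
\end{equation}
\item[(b)] For every extension, the $\theta\in\mathcal R$ at which it has a Nash equilibrium paying Alice $\$^*$ lie in the zero set of a nonzero polynomial. Hence, for almost every $\theta\in\mathcal R$, no extension of any size with rational or algebraic probabilities has such an equilibrium.
\end{enumerate}
\end{theorem}

At $\kappa=0$, Eq.~(\ref{star}) is the payoff of the classical mixed equilibrium, and it increases strictly with $\kappa$. In the example above it rises from about $10.23$ to about $16.21$.

We first compute some best replies. Call a unitary a \emph{phased Dove} if $\alpha_1=0$, with phase $z=\alpha_0^2$. Call it a \emph{phased Hawk} if $\alpha_0=0$, with phase $z=\alpha_1^2$. Suppose the players use phased actions $s,t$ with phases $z,z'$. By Eq.~(\ref{amp}), the outcome is $\bar s\bar t$ with probability $\kappa(1-\re zz')/2$, and is $st$ otherwise. The same equation shows that, against a phased action, a general unitary acts as a mixture of a phased Dove and a phased Hawk with weights $|\alpha_0|^2$ and $|\alpha_1|^2$. Only phased deviations need to be checked.

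Let the opponent mix phased actions, playing Dove with probability $r=(1+m)/2$. Put
\[
\xi=\E[z'\mathbf 1_{\rm Dove}],\qquad \eta=\E[z'\mathbf 1_{\rm Hawk}].
\]
A player's own phase enters her payoff through $\frac\kappa2\re[z(\Delta\xi-v\eta)]$ for Dove, and through $\frac\kappa2\re[z(v\xi-\Delta\eta)]$ for Hawk. The best phases are
\begin{equation}\label{ph}
z_D=\frac{(\Delta\xi-v\eta)^*}{|\Delta\xi-v\eta|},\qquad z_H=\frac{(v\xi-\Delta\eta)^*}{|v\xi-\Delta\eta|},
\end{equation}
and they yield
\begin{align}
F_D&=r\Big(\frac v2-d\Big)+\frac\kappa2\Big[(1-r)v-r\Delta+|\Delta\xi-v\eta|\Big],\label{FD}\\
F_H&=rv+(1-r)\frac{v-i}2+\frac\kappa2\Big[(1-r)\Delta-rv+|v\xi-\Delta\eta|\Big].\label{FH}
\end{align}
Subtracting gives
\begin{equation}\label{diff}
2(F_D-F_H)=\psi(v,\Delta)-m\Sigma,\qquad
\psi=(1-\kappa)(\Delta-v)+\kappa\big(|\Delta\xi-v\eta|-|v\xi-\Delta\eta|\big).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t3}]
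(a) Set
\[
k=\frac{\Delta-v}{S}=\frac S{\Delta+v},\qquad m=\frac{(1-\kappa)(\Delta-v)}{\Sigma-\kappa S}.
\]
Since $\Sigma>S$, we have $0\le m<k<1$. Hence $m/k<(1+m^2)/(1+k^2)$, and there is a complex number $w$ with
\[
|w|^2=\frac{1+m^2}{1+k^2},\qquad \re w^2=\frac mk,\qquad \im w^2\ne0 .
\]
Put $\xi=(w+kw^*)/2$ and $\eta=(w-kw^*)/2$. Then $|\xi|^2+|\eta|^2=(1+m^2)/2$ and $|\xi|^2-|\eta|^2=m$, so $|\xi|=r$ and $|\eta|=1-r$. Also
\begin{equation}\label{fix}
\Delta\xi-v\eta=S\xi^*,\qquad v\xi-\Delta\eta=S\eta^*,\qquad \im(\xi\eta^*)=-\tfrac k2\im w^2\ne0 .
\end{equation}
Let each player choose Dove with phase $\xi/r$ with probability $r$, and Hawk with phase $\eta/(1-r)$ otherwise. By Eqs.~(\ref{ph}) and (\ref{fix}), both phases are optimal. Further, $\psi=(1-\kappa)(\Delta-v)+\kappa Sm=m\Sigma$, so $F_D=F_H$. The profile is an equilibrium. Its payoff is
\begin{equation}\label{star2}
\frac{F_D+F_H}2=\frac v2-\frac{\Sigma-\kappa S}4+\frac{(1-\kappa)^2S^2}{4(\Sigma-\kappa S)},
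\end{equation}
which rearranges to Eq.~(\ref{star}).

(b) By Eq.~(\ref{star2}), $\$^*=f_0+f_1S$ with $f_0,f_1$ rational in $\theta$ and
\[
f_1=\frac\kappa4+\frac{\kappa(1-\kappa)^2S^2}{4(\Sigma^2-\kappa^2S^2)}>0 .
\]
The polynomial $\Delta^2-v^2$ is not the square of a rational function. So for any rational function $c$, the function $(c-f_0)^2-f_1^2(\Delta^2-v^2)$ is not identically zero. Thus $\$^*=c$ can hold only on an algebraic hypersurface.

It remains to show that, off a hypersurface, Alice's equilibrium payoffs in an extension are values of finitely many rational functions. This is a variant of Mas-Colell's generic finiteness theorem~\cite{mc}, and we give the proof. Subtract from each player's payoffs their value at $DH$. The remaining three payoffs form vectors $u^A(\theta),u^B(\theta)\in\mathbb R^3$, each an invertible linear function of $\theta$. Fix the supports of an equilibrium. Let $M(u)$ be the matrix of expected payoffs on these supports, which is linear in $u\in\mathbb R^3$. Consider the linear system
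\begin{equation}\label{sys}
\rho^TM(u)=c\,\mathbf 1^T,\qquad \rho^T\mathbf 1=1
\end{equation}
in the unknowns $(\rho,c)$, over the field $\mathbb R(u)$.

If the system is inconsistent over this field, it is inconsistent at every $u$ off a hypersurface. But Bob's indifference makes it solvable at $u^B(\theta)$. So these supports occur only for $\theta$ in a hypersurface.

Otherwise fix a rational solution $(\rho(u),c(u))$. Alice's indifference says that Bob's mixed strategy $\tau$ satisfies $M(u^A)\tau=\$_A\mathbf 1$. Away from the poles,
\[
\$_A=\rho(u^A)^TM(u^A)\tau=c(u^A(\theta)).
\]
There are finitely many supports, which proves the first claim. The second follows because there are countably many extensions with algebraic probabilities.
\end{proof}

\subsection{Correlated classical games and the quantum game}
For (C3), let each player have a private type $\theta$ that determines his or her own payoffs. The two types are drawn independently from a common prior. The quantum protocol is unchanged, but a player's unitary may depend on the player's type.

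A \emph{correlated classical game with $N$ moves} is the following. A device, independent of the types, sends arbitrarily correlated signals of unlimited size to Alice, Bob and a referee. Alice chooses one of $N$ moves, and Bob chooses a move from any set. The referee uses the moves and his signal to select one of the four outcomes. The whole construction may be tuned to the prior. Passing to the normal form shows that this includes any conversation of boundedly many bits with a mediator. The \emph{interim payoff} of an equilibrium is Alice's expected payoff as a function of her type.

\begin{theorem}\label{t4}
Let $0<\gamma\le\pi/2$ and $\theta_0\in\mathcal R$. Every neighborhood of $\theta_0$ contains an open box carrying a prior of positive density for which the following holds. The quantum Hawk-Dove game has a symmetric Bayes-Nash equilibrium with interim payoff $F$, and there is $c>0$ such that, for every $N$, the interim payoff $F_{\rm cl}$ of every equilibrium of every correlated classical game with $N$ moves satisfies
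\begin{equation}
\operatorname*{ess\,sup}_\theta|F(\theta)-F_{\rm cl}(\theta)|\ge\frac c{N^2}.
\end{equation}
\end{theorem}

The idea is that $F$ has a kink along a curved surface, which separates the Dove types from the Hawk types. For each classical signal, the payoff has kinks only along finitely many planes. Averaging over signals cannot bend them.

\begin{proof}
\emph{Step 1: the box.} Let $(m_0,\xi_0,\eta_0)$ describe the equilibrium of Theorem~\ref{t3} at $\theta_0=(v_0,\Delta_0,\Sigma_0)$. We take $(\xi,\eta)$ near $(\xi_0,\eta_0)$. By Eq.~(\ref{fix}), $\xi$ and $\eta$ are then linearly independent over $\mathbb R$. Define $m=\psi(v_0,\Delta_0)/\Sigma_0$ and $r=(1+m)/2$. When $m\ne0$, Eq.~(\ref{diff}) becomes
\begin{equation}\label{kink}
F_D-F_H=\frac m2\big(\varphi(v,\Delta)-\Sigma\big),\qquad \varphi=\Sigma_0\frac{\psi(v,\Delta)}{\psi(v_0,\Delta_0)} .
\end{equation}
The function $\varphi$ extends to a jointly continuous function of $(v,\Delta,\xi,\eta)$ near the base point. For $\kappa<1$ this holds because $m_0>0$. For $\kappa=1$ we have
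\begin{equation}\label{k1}
\psi=\frac{(\Delta^2-v^2)(|\xi|^2-|\eta|^2)}{|\Delta\xi-v\eta|+|v\xi-\Delta\eta|},
\end{equation}
and the factor $|\xi|^2-|\eta|^2$ cancels in $\varphi$. We can therefore fix an arbitrarily small open box $W\times(\Sigma_0-\delta,\Sigma_0+\delta)\subset\mathcal R$ around $\theta_0$, such that $|\varphi-\Sigma_0|<\delta/2$ on $W$ for all $(\xi,\eta)$ close enough to $(\xi_0,\eta_0)$.

\emph{Step 2: the prior.} The arguments of the phases (\ref{ph}) are strictly monotone in $v/\Delta$, because $\xi$ and $\eta$ are independent. So $z_D(W)$ and $z_H(W)$ are open arcs of the unit circle.

First take $(\xi,\eta)=t(\xi_0,\eta_0)$ with $t<1$. The phases do not depend on $t$. We have $m=m_0-\kappa(1-t)m_0S_0/\Sigma_0$, so $tm_0\le m\le m_0$. It follows that $\xi/r$ and $\eta/(1-r)$ are multiples of $z_D(\theta_0)$ and $z_H(\theta_0)$, by factors that are less than one and tend to one as $t\to1$. For $t$ close to one, therefore,
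\begin{equation}\label{int}
\frac\xi r\in\operatorname{int}\operatorname{conv}z_D(W),\qquad \frac\eta{1-r}\in\operatorname{int}\operatorname{conv}z_H(W).
\end{equation}
These conditions persist under small changes of $(\xi,\eta)$. We may thus also require $|\xi|\ne|\eta|$ and $m\neq0$. For $\kappa<1$ both already hold. For $\kappa=1$ the first implies the second, by Eq.~(\ref{k1}). Fix such a pair $(\xi,\eta)$.

The surface $\Sigma=\varphi$ cuts the box into a part where $F_D>F_H$ and a part where $F_H>F_D$. Both project onto $W$. Consider the means of $z_D$ under all positive probability densities on the first part. They form a convex set whose closure contains $z_D(W)$, so this set contains the interior of $\operatorname{conv}z_D(W)$. By Eq.~(\ref{int}), some such density gives mean $\xi/r$. Likewise, some positive density on the second part gives $z_H$ the mean $\eta/(1-r)$.

Let the prior be the mixture of these densities with weights $r$ and $1-r$. If every type plays its best reply to $(m,\xi,\eta)$, the resulting play is again described by $(m,\xi,\eta)$. This is a symmetric equilibrium, with $F=\max(F_D,F_H)$.

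\emph{Step 3: the kink is curved.} Fix $v=v_0$. The function $|\Delta\xi-v_0\eta|-|v_0\xi-\Delta\eta|$ is real analytic in $\Delta\in\mathbb R$. It vanishes at $\Delta=\pm v_0$, but not at $\Delta=0$, since $|\xi|\ne|\eta|$. So it is not affine on any interval, and neither is $\varphi(\Delta)=\varphi(v_0,\Delta)$. Choose an interval $\mathcal I$ of length $\ell>0$, with $\{v_0\}\times\mathcal I\subset W$, on which $|\varphi''|\ge c_0>0$. For $0<h<\delta/2$ and a function $f(\Delta,\Sigma)$, put
\[
\Lambda_h[f]=\int_{\mathcal I}\big[f(\Delta,\varphi+h)+f(\Delta,\varphi-h)-2f(\Delta,\varphi)\big]\,d\Delta .
\]
By Eqs.~(\ref{FD}), (\ref{FH}) and (\ref{kink}), $F$ is $|m||\Sigma-\varphi|/4$ plus a function affine in $\Sigma$. Hence
\begin{equation}\label{LQ}
\Lambda_h[F]=|m|\ell h/2 .
\end{equation}

\emph{Step 4: the classical bound.} Fix a classical equilibrium. Given Alice's signal $\omega$, each of her moves induces a lottery over the outcomes. By independence, this lottery does not depend on her type. Thus, for almost every $\theta$,
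\[
F_{\rm cl}(\theta)=\E_\omega f_\omega(\theta),
\]
where each $f_\omega$ is a maximum of $N$ linear functions with uniformly bounded coefficients. Their slopes in $\Sigma$ equal $-\frac12\Pr(DD\text{ or }HH)\in[-\frac12,0]$. The right side is continuous, so we use it as the definition of $F_{\rm cl}$. The essential supremum $\varepsilon$ in the theorem is then a supremum, and we may restrict to $v=v_0$.

In this plane, $f_\omega$ is affine on each of at most $N$ convex cells. Their adjacency graph is simple and planar, so the boundaries between them lie on at most $3N$ lines. The integrand of $\Lambda_h[f_\omega]$ is at most $h/2$. It vanishes unless the vertical segment from $\varphi-h$ to $\varphi+h$ meets one of these lines. Vertical lines affect only finitely many $\Delta$.

For any other line $\Sigma=l(\Delta)$, the function $\varphi-l$ is strictly convex or strictly concave on $\mathcal I$. The set where $|\varphi-l|\le h$ thus consists of at most two intervals. If one has length $\ell'$, comparing its endpoints with its midpoint gives $c_0\ell'^2/4\le4h$. The set therefore has measure at most $8\sqrt{h/c_0}$. Summing over the lines and averaging over $\omega$, we obtain
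\begin{equation}\label{LC}
\Lambda_h[F_{\rm cl}]\le12Nh\sqrt{h/c_0}.
\end{equation}
Choose $0<c_1<\delta/2$ with $12\sqrt{c_1/c_0}\le|m|\ell/4$, and set $h=c_1/N^2$. Equations (\ref{LQ}) and (\ref{LC}) give
\[
4\varepsilon\ell\ge\Lambda_h[F-F_{\rm cl}]\ge|m|\ell h/4 .
\]
Hence $\varepsilon\ge|m|c_1/(16N^2)$.
\end{proof}

\section{Discussion}
Ref.~\cite{jvb} claimed that the quantum Hawk-Dove game has a solution absent from the original classical game. For $i>2(v+d)$ we have shown that enlarging the classical game does not help: (C1) fails at maximal entanglement, and (C2) and (C3) fail at every nonzero entanglement. This answers Groisman's objection~\cite{groisman} for finite tables. For $i\le2(v+d)$ and maximal entanglement, van Enk and Pike are right in the sense of (C1), and four classical moves suffice. The numerical example of Ref.~\cite{jvb} lies on this side of the threshold.

The results have limits. They concern the reproduction of equilibria, and do not dispute that quantization changes the rules of a game. They do not give higher total payoff than classical correlation, since a public coin choosing between $HD$ and $DH$ already divides the whole resource. For $\gamma<\pi/2$ we have constructed equilibria against all unitary and random strategies, but we have not classified them or considered general channels. We also leave open whether the rate $N^{-2}$ in Theorem~\ref{t4} is optimal.

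\appendix
\section{Random strategies in the quantum Prisoner's dilemma}
In any symmetric game $b=(a_2,a_1,a_3)$. Condition (\ref{cond}) is then equivalent to $a_1a_2>0$ and $a_1\neq a_2$, that is, to
\begin{equation}
|u_A(00)-u_A(11)|>|u_A(10)-u_A(01)|>0 .
\end{equation}
A Prisoner's dilemma has $u_A(10)>u_A(00)>u_A(11)>u_A(01)$, which violates this. So every maximally entangled symmetric Prisoner's dilemma has exactly the equilibrium payoffs of its Pauli table.

The usual payoffs $5,3,1,0$ give $\bar u=9/4$ and $a=(7,-3,-1)/4$. The Hawk-Dove game $(v,i,d)=(50,100,10)$ of Ref.~\cite{jvb} gives $\bar u=10$ and $a=(22.5,-2.5,-15)$. In both, $a$ has signs $(+,-,-)$ and $b$ has signs $(-,+,-)$, so we solve them together.

Let $x,y\in\mathcal T$ be an equilibrium of the Pauli table. Against a vertex, a player's unique best reply is the vertex that forces his or her favorite outcome. The two favorites differ, so neither $x$ nor $y$ is a vertex. Since $\det A,\det B>0$, Lemma~\ref{l1} gives $x_1x_2x_3\le0$ and $y_1y_2y_3\le0$. Three cases remain.
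\begin{itemize}
\item One strategy, say $x$, is interior. Then $Ay=0$, so $y=0$ is interior, and $x=0$ as well. This is an equilibrium with $\lambda_A=\lambda_B=0$.
\item One strategy, say $x$, lies on an edge. There the product of the coordinates is a square, which vanishes only at the midpoint. So $x=\pm e_j$. Bob's best reply has $|y_j|=1$, and so $y=\pm e_j$. Signs giving an equilibrium exist exactly when $a_jb_j>0$, that is, when $j=3$. Then $\lambda_A=\lambda_B=|a_3|$.
\item Both lie inside faces, opposite to vertices $\epsilon$ and $\epsilon'$. Then $Ay=-\lambda_A\epsilon$ and $Bx=-\lambda_B\epsilon'$, with $\lambda_A,\lambda_B>0$. The entries of $-x$ have positive product, so their signs form the unique vertex having the largest inner product with $-x$. That vertex is $\epsilon$. Hence $\epsilon_j\epsilon'_j=\operatorname{sgn}b_j$, and in the same way $\epsilon_j\epsilon_j'=\operatorname{sgn}a_j$. This is impossible.
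\end{itemize}
For the Prisoner's dilemma we recover the known payoffs $(9/4,9/4)$ and $(5/2,5/2)$~\cite{ew,survey}. For the example of Ref.~\cite{jvb}, the only equilibrium payoffs with unrestricted unitary strategies are $(10,10)$ and $(25,25)$.

\end{document}
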